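\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\step}[2]{\par\vspace{2mm}\textsc{Step #1:} \textit{#2}\par\vspace{2mm}}

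\begin{document}

\title{Crossing disks, quasipositivity, and star-shaped ribbon knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breen and Zupan proved that a transverse knot with self-linking number $-1$ is quasipositive if it bounds a star-shaped ribbon disk. They deduced that a Legendrian knot with $\tb=-1$ bounding such a disk is Lagrangian slice. We give a short proof of both theorems. One self-linking identity and a minimality argument replace the convex surface theory of immersed disks and the case analysis of dividing sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

By Rudolph's slice-Bennequin inequality \cite{Rud93}, every transverse knot $\T\subset(S^3,\xi_{\st})$ satisfies
\[
\slk(\T)\leq 2g_4(\T)-1,
\]
where $g_4$ is the smooth slice genus. The bound is attained when $\T$ is \emph{quasipositive}, meaning transversely isotopic to the closure of a quasipositive braid. Problem 1.70 of \cite{K3} asks for a converse. For slice knots, that question and its Legendrian counterpart take the following form, in which a bar denotes the maximum over all representatives of a knot type.

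\begin{conjecture}[see \cite{BZ26b}]\label{conj:sl}
A smoothly slice knot type with $\overline{\slk}=-1$ is quasipositive.
\end{conjecture}

\begin{conjecture}[\cite{CNS16}]\label{conj:tb}
A smoothly slice knot type with $\overline{\tb}=-1$ has a Legendrian representative which is Lagrangian slice, that is, which bounds a Lagrangian disk in $(B^4,\omega_{\st})$.
\end{conjecture}

Breen and Zupan \cite{BZ26b} confirmed both conjectures, one representative at a time, for the boundaries of \emph{star-shaped} ribbon disks. Such a ribbon disk consists of a central disk $D_0$, outer disks $D_1,\dots,D_g$, and $g$ bands joining the outer disks to $D_0$. Each band passes once through an outer disk, each outer disk is pierced once, and there are no other singularities. The purpose of this article is to give a simpler proof of their theorems.

\begin{mainthm}[Breen--Zupan]\label{thm:A}
Every transverse knot $\T\subset(S^3,\xi_{\st})$ which has $\slk(\T)=-1$ and bounds a star-shaped ribbon disk is quasipositive.
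\end{mainthm}

\begin{mainthm}[Breen--Zupan]\label{thm:B}
Every Legendrian knot $\Lambda\subset(S^3,\xi_{\st})$ which has $\tb(\Lambda)=-1$ and bounds a star-shaped ribbon disk is Lagrangian slice.
\end{mainthm}

\begin{maincor}
Conjectures \ref{conj:sl} and \ref{conj:tb} are true for the boundary of any star-shaped ribbon disk.
\end{maincor}

\subsection{Crossing disks}

Define the \emph{defect} of a transverse knot by $\slk=-1-2\delta$, and the defect of an embedded disk with transverse boundary to be that of its boundary. Bennequin's inequality says that disks have nonnegative defect. A \emph{crossing disk} is a disk with transverse boundary which cuts once across a band. Theorem \ref{thm:A} follows from three statements about a knot $\T$ satisfying its hypotheses.
\begin{enumerate}
\item Given disjoint crossing disks $d_1,\dots,d_g$, one for each band, the ribbon disk can be moved so that $D_0,\dots,D_g$ have transverse boundary and
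\[
\delta(D_0)+\delta(D_1)+\dots+\delta(D_g)=\delta(d_1)+\dots+\delta(d_g)
\]
(Proposition \ref{prop:cut}).
\item Any $g$ of these $g+1$ disks can be perturbed into crossing disks for the $g$ bands (Lemma \ref{lem:omit}).
\item If the bands have disjoint crossing disks of defect zero, then $\T$ is obtained from a braided unlink of maximal self-linking number by inserting $g$ positive crossings, and so is quasipositive (Proposition \ref{prop:qp}).
\end{enumerate}
Choose the $d_i$ with the least total defect. By (1) and (2), omitting one of the $D_k$ cannot lower the total. Hence every $D_k$ has defect zero, and (3) applies.

\subsection{Earlier work}

The proof in \cite{BZ26b} builds a convex surface theory for immersed ribbon disks with Legendrian boundary, establishes a collection of bypass moves, and then sorts the dividing sets on the outer disks into nine cases. Its goal is to make the unknots encircling the ribbon singularities into a transverse unlink of maximal self-linking number. These unknots are the boundaries of our crossing disks. We take that goal from \cite{BZ26b}, together with the idea of choosing a minimal configuration and summing contributions over $D_0,\dots,D_g$. We reach it using only characteristic foliations of embedded disks, with no Legendrian realization, bypasses, or cancellation of singularities.

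Statement (3) plays the role of the derivative link criterion \cite[Theorem 1.12]{BZ26a}, which Breen and Zupan prove using transverse surgery and symplectic handles, and then combine with the theorem of Boileau and Orevkov \cite{BO01}. We use braids instead, and quote no result of \cite{BZ26a} or \cite{BZ26b}. Holomorphic curves enter our proof of Theorem \ref{thm:A} only through Orevkov's theorem on positive destabilization \cite{Ore00}; compare Hayden's use of that theorem in \cite{Hay18}. The graph of separatrices in Lemma \ref{lem:subdisk} is a standard tool going back to Giroux \cite{Gir91} and Eliashberg \cite{Eli92}.

For the Seifert genus, Iida and Suzuki \cite{IS26} have recently shown that sharpness of the Bennequin inequality characterizes strongly quasipositive link types. Their theorem concerns embedded Seifert surfaces and is not used here.

\subsection{Organization}

Section \ref{sec:background} states the results we quote. Statement (1) is proved in Section \ref{sec:cut} and statement (3) in Section \ref{sec:zero}, both without reference to star-shaped disks. Section \ref{sec:star} contains statement (2) and the proofs of the theorems.

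\subsection{Statement on AI use}

The argument and the text of this article were produced by a large language model.

\section{Background}\label{sec:background}

Write $\xi=\xi_{\st}=\ker\alpha$. Links and surfaces are oriented, and a link is \emph{transverse} if $\alpha$ is positive on its tangent vectors. A general reference for the first two subsections is \cite[Chapters 3 and 4]{Gei08}.

\subsection{Transverse and Legendrian knots}

Every link can be made transverse by a $C^0$-small isotopy. Let $v$ be any nowhere-zero section of $\xi$ over $S^3$, and write $L^s$ for the image of $L$ under the time-$s$ flow of $v$. The self-linking number of a transverse link is
\[
\slk(L)=\lk(L,L^s)\qquad\text{for small } s>0.
\]
For an unlink, it is the sum of the self-linking numbers of the components.

We allow a transverse link to have corners, provided that $\alpha$ is positive on both one-sided tangent vectors. Corners can be rounded through transverse links. The displayed formula gives the same value before and after rounding, because short chords stay uniformly transverse to $\xi$.

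The self-linking number of a knot $K$ is odd, so its defect
\[
\delta(K):=\tfrac12\bigl(-1-\slk(K)\bigr)
\]
is an integer. If $F$ is an embedded disk with transverse boundary, we put $\delta(F):=\delta(\partial F)$.

\begin{theorem}[\cite{Ben83}]\label{thm:bennequin}
Every embedded disk $F\subset(S^3,\xi_{\st})$ with transverse boundary has $\delta(F)\geq0$.
\end{theorem}

The transverse pushoff of an oriented Legendrian knot $\Lambda$ has self-linking number $\tb(\Lambda)-\rot(\Lambda)$, and reversing the orientation negates $\rot(\Lambda)$. As in \cite{BZ26b}, the next result is used only to pass from Theorem \ref{thm:A} to Theorem \ref{thm:B}.

\begin{theorem}[{\cite[Corollary 2.10]{MT24}}]\label{thm:MT}
A smoothly slice Legendrian knot with $\tb=-1$ is Lagrangian slice if and only if its transverse pushoff is quasipositive.
\end{theorem}

\subsection{Characteristic foliations}

Let $F$ be an embedded disk with area form $\Omega$. Its characteristic foliation is directed by the vector field $Y$ with $\iota_Y\Omega=\alpha|_F$. A subdisk has transverse boundary exactly when $Y$ points out of it along its boundary. A singular point is \emph{positive} or \emph{negative} according to the sign of $\operatorname{div}Y$ there, so sources are positive and sinks are negative. Reversing the orientation of $F$ reverses $Y$ and all signs.

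Suppose $\partial F$ is transverse. After a $C^\infty$-small perturbation of $F$, the foliation is \emph{Morse--Smale}: its singular points are finitely many sources, sinks and saddles; it has finitely many closed leaves, each attracting or repelling; no leaf runs from a saddle to a saddle; and every backward orbit tends to a singular point or a closed leaf. Let $e_+$ and $e_-$ count the sources and sinks, and let $h_\pm$ count the saddles of each sign. The standard formulas
\[
1=(e_+-h_+)+(e_--h_-),\qquad \slk(\partial F)=-(e_+-h_+)+(e_--h_-)
\]
can be rewritten as
\begin{equation}\label{eq:count}
e_+-h_+=1+\delta(F),\qquad e_--h_-=-\delta(F).
\end{equation}
If there are no closed leaves, then $Y$ has a Lyapunov function: a smooth function $f$ with $Yf>0$ away from the singular points \cite{Mey68}.

\subsection{Braids}

The closure $\widehat w$ of a braid $w$ is a transverse link, and $\slk(\widehat w)$ is the exponent sum of $w$ minus its number of strands \cite{Ben83}. A braid is \emph{quasipositive} if it is a product, possibly empty, of conjugates of the positive generators $\sigma_j$.

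\begin{theorem}\label{thm:braids}
\leavevmode
\begin{enumerate}
\item \textup{\cite{BW00}} A transverse unlink is determined up to transverse isotopy by the self-linking numbers of its components.
\item \textup{\cite{OS03,Wri02}} Braids with transversely isotopic closures are related by conjugations, positive stabilizations, and positive destabilizations.
\item \textup{\cite{Ore00}} An $n$-strand braid $w$ is quasipositive if and only if its positive stabilization $w\sigma_n$ is.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:unlink}
If $\widehat w$ is an $m$-component unlink, then $\slk(\widehat w)\leq-m$. If equality holds, then $w$ is quasipositive.
\end{corollary}

\begin{proof}
Each component has $\slk\leq-1$ by Theorem \ref{thm:bennequin}. In the case of equality, part (1) makes $\widehat w$ transversely isotopic to the closure of the trivial $m$-strand braid. Now apply parts (2) and (3).
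\end{proof}

A \emph{singular transverse link} is an immersed transverse link whose only singularities are finitely many double points with distinct tangent lines. A \emph{resolution} is a $C^\infty$-small perturbation which, at each double point, moves one branch off the other in a direction transverse to the plane of the two tangent lines. Its transverse isotopy class depends only on the signs of the resulting crossings. The \emph{smoothing} is the topological link obtained by reconnecting the branches within each of these planes, compatibly with the orientation. Resolutions and the smoothing are carried along by any isotopy through singular transverse links. Bennequin's braiding theorem \cite{Ben83} holds in this setting.

\begin{theorem}[{\cite[Section 2]{AL18}}]\label{thm:singular}
Every singular transverse link is isotopic, through singular transverse links, to the closure of a singular braid, that is, of a word in the letters $\sigma_j^{\pm1}$ and $\tau_j$, where $\tau_j$ denotes a double point of strands $j$ and $j+1$.
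\end{theorem}

\section{Cutting along crossing disks}\label{sec:cut}

In this section we use a crossing disk to perform a band surgery within the class of transverse links. The new strands will be the two halves of a transverse circle provided by the following lemma.

\begin{lemma}\label{lem:subdisk}
Let $F$ be a disk with smooth transverse boundary and Morse--Smale characteristic foliation. Let $p,q\in\Int F$ lie on distinct nonsingular leaves, neither of which is a separatrix of a saddle. Then there is a subdisk $E\subset\Int F$ with transverse boundary such that
\begin{enumerate}
\item $p,q\in\partial E$,
\item $\delta(E)=\delta(F)$, and
\item $E$ contains no sinks and no closed leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $A\subset F$ is an annulus along whose boundary $Y$ points everywhere outward or everywhere inward. We claim that $A$ contains a negative singular point. The two circles of $\partial A$ bound nested disks in $F$, and $Y$ exits one of these disks and enters the other. By \eqref{eq:count} and Theorem \ref{thm:bennequin}, the disk it exits has $e_--h_-\leq0$. The same two facts, applied with the orientation reversed, show that the disk it enters has $e_--h_-\geq1$. The disks differ by $A$, which proves the claim. In particular, $F$ has no closed leaves.

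Let $G$ be the graph whose vertices are the sources and whose edges are the stable manifolds of the saddles. Every subgraph $H$ has an arbitrarily thin regular neighborhood $N(H)$, made of disks about the vertices and strips along the edges, such that $Y$ points outward along $\partial N(H)$. By the claim, the edges through positive saddles contain no cycle.

The graph $G$ is connected. Indeed, for each component of $N(G)$, consider the points whose backward orbits enter its interior. These sets are open and disjoint, and they cover the connected set $F\setminus\{\text{sinks}\}$.

Consequently $G$ has a spanning tree $H$ containing every positive saddle. Then $N(H)$ is a disk with transverse boundary which contains all positive singular points of $F$ and no sinks. The first formula of \eqref{eq:count} gives $\delta(N(H))=\delta(F)$.

Take $N(H)$ thin enough to miss $p$ and $q$. The backward orbits of these points tend to sources, so they cross $\partial N(H)$, at two distinct points. Flow $\partial N(H)$ forward, for a time depending smoothly on the point, until it passes through $p$ and $q$. Since an orbit meets $\partial N(H)$ at most once, the result is an embedded circle transverse to $Y$ and enclosing the same singular points. Let $E$ be the disk it bounds.
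\end{proof}

Let $\T$ be a transverse knot. A \emph{band} for $\T$ is an embedded rectangle $B$ meeting $\T$ exactly in two opposite sides, such that replacing these sides by the other two produces a link oriented compatibly with $\T$. We call this replacement \emph{cutting} $\T$ along $B$. A \emph{cocore} of $B$ is a properly embedded arc joining the two sides that lie in $\T$.

\begin{definition}\label{def:system}
Let $B_1,\dots,B_g$ be disjoint bands for $\T$. A \emph{crossing system} for these bands consists of disjoint embedded disks $d_1,\dots,d_g$ with smooth transverse boundary, such that $d_i$ meets $\T\cup B_1\cup\dots\cup B_g$ exactly in one cocore of $B_i$. This cocore must lie in $\Int d_i$, and $d_i$ must be transverse to both $B_i$ and $\T$.
\end{definition}

Thus $\T$ crosses $d_i$ positively at a point $p_i$, negatively at a point $q_i$, and nowhere else. The choice of cocore will not matter, for the following elementary reason:
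\begin{equation}\label{eq:arcs}
\text{\emph{embedded arcs in an open disk with the same endpoints are isotopic rel endpoints.}}
\end{equation}

A $C^\infty$-small perturbation of a crossing system is a crossing system with the same defects. We may therefore assume that Lemma \ref{lem:subdisk} applies to each $(d_i,p_i,q_i)$. To arrange this, first make the foliation Morse--Smale. Then move $d_i$ by a small contact isotopy, which carries the foliation along, so that $\T$ meets it on two generic leaves. We write $E_i\subset d_i$ for the resulting subdisk.

\begin{proposition}\label{prop:cut}
Let $d_1,\dots,d_g$ be a crossing system for $B_1,\dots,B_g$. After the bands are moved by a smooth ambient isotopy preserving $\T$, the link $L$ obtained by cutting $\T$ along them is transverse, and
\[
\slk(L)=\slk(\T)+\sum_{i=1}^g\slk(\partial d_i).
\]
\end{proposition}

\begin{proof}
Put $J_i=\partial E_i$, so that $\slk(J_i)=\slk(\partial d_i)$. The points $p_i,q_i$ divide the oriented circle $J_i$ into an arc $a_i$ from $p_i$ to $q_i$ and an arc $b_i$ from $q_i$ to $p_i$.

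\step{1}{Move the bands.}

Choose disjoint product neighborhoods $d_i\times[-1,1]$ of the disks $d_i=d_i\times\{0\}$ in which $\T$ and $B_i$ are vertical and which miss the other bands. The knot runs up through $p_i$ and down through $q_i$. Given $0<\ve<1$, shrink $B_i$ within itself to $(B_i\cap d_i)\times[-\ve,\ve]$.

By \eqref{eq:arcs}, there are isotopies of $d_i$, fixing $p_i$, $q_i$ and a neighborhood of $\partial d_i$, which carry the arc $B_i\cap d_i$ to $a_i$ and to $b_i$ respectively. Apply them at the levels $-\ve$ and $\ve$, and taper them off in the nearby levels. This is an ambient isotopy fixing $\T$. Afterwards, the two sides of $B_i$ not contained in $\T$ are
\[
a_i\times\{-\ve\}\qquad\text{and}\qquad b_i\times\{\ve\}.
\]
Call the resulting cut link $L_\ve$. It rises to $(p_i,-\ve)$, follows $a_i$, and descends from $(q_i,-\ve)$. It also descends to $(q_i,\ve)$, follows $b_i$, and rises from $(p_i,\ve)$. Both arcs are traversed in the direction of $J_i$, so $L_\ve$ is transverse for small $\ve$. As $\ve\to0$, it converges to the $1$-cycle $L_0:=\T+\sum_iJ_i$.

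\step{2}{Compute the self-linking number.}

Choose the section $v$ of $\xi$ transverse to the cylinder $C_i=J_i\times[-1,1]$ at $p_i$ and $q_i$. This is possible because $C_i$ contains $\T$ near these points, and so is not tangent to $\xi$ there. Near $p_i$ and $q_i$, every $L_\ve$ lies in $C_i$. Away from these points, the $L_\ve$ form a smooth family of embedded arcs nowhere tangent to $v$, including at $\ve=0$. Hence there is $\eta>0$ such that $L_\ve$ is disjoint from $L_\ve^s$ for all $0<s\leq\eta$ and all small $\ve\geq0$.

Take $\eta$ small. The disks $E_i$ are disjoint, so $\lk(J_i,J_j^\eta)=0$ for $i\neq j$. Therefore
\[
\slk(L_\ve)=\lk(L_0,L_0^\eta)=\slk(\T)+\sum_i\slk(J_i)+\sum_i\Bigl(\lk(J_i,\T^\eta)+\lk(J_i^\eta,\T)\Bigr).
\]
The $i$th term of the last sum is the intersection number $E_i\cdot\T^{\eta}+E_i\cdot\T^{-\eta}$. Near $p_i$, the curves $\T^\eta$ and $\T^{-\eta}$ lie on opposite sides of $C_i$. Exactly one of them therefore meets $E_i$ there, contributing $+1$. In the same way, exactly one meets $E_i$ near $q_i$, contributing $-1$. There are no other intersections, so the last sum vanishes.
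\end{proof}

\section{Crossing disks of defect zero}\label{sec:zero}

When a crossing disk has defect zero, the two strands passing through it can be pushed together without changing the transverse knot type.

\begin{lemma}\label{lem:collide}
Suppose that disjoint bands $B_1,\dots,B_g$ for a transverse knot $\T$ have a crossing system with all defects zero. Then there is a singular transverse knot $X$ with $g$ double points such that
\begin{enumerate}
\item $\T$ is transversely isotopic to a resolution of $X$, and
\item the smoothing of $X$ is smoothly isotopic to $\T$ cut along the bands.
\end{enumerate}
\end{lemma}

\begin{proof}
We work near each $d_i$ separately and drop the index. The disk $E$ has defect zero and no sinks, so by \eqref{eq:count} all its singular points are positive. Let $E'\subset d$ be a slightly larger disk, obtained by flowing $E$ forward.

\step{1}{Choose coordinates.}

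If $f$ is a Lyapunov function on $E'$, then the exterior derivative of $e^{cf}\alpha|_{E'}$ is
\[
e^{cf}\,(c\,Yf+\operatorname{div}Y)\,\Omega .
\]
This is positive for large $c$, because $\operatorname{div}Y>0$ near the singular points. After rescaling $\alpha$, we may thus assume that $\beta:=\alpha|_{E'}$ satisfies $\mathrm{d}\beta>0$. The Reeb field is then positively transverse to $E'$, and its flow gives coordinates $E'\times[-\ve,\ve]_z$ in which
\[
\alpha=\mathrm{d}z+\beta .
\]
Take $\Omega=\mathrm{d}\beta$, and let $\phi^t$, $t\geq0$, be the flow of $-Y$ on $E'$. Then $\beta(Y)=0$ and $(\phi^t)^*\beta=e^{-t}\beta$. So for any path $x(z)$ in $E'$ and any function $t(z)\geq0$,
\begin{equation}\label{eq:slide}
\text{the arc }\ z\mapsto\bigl(\phi^{t(z)}(x(z)),\,z\bigr)\ \text{ is transverse if and only if }\ 1+e^{-t(z)}\beta(x'(z))>0 .
\end{equation}

Put $q'=\phi^1(q)\in\Int E$, and let $\ell$ be the leaf segment from $q'$ to $q$. Push $\partial E$ slightly outward at $p$ and slightly inward at $q$. This gives a disk $F\subset E'$ with transverse boundary such that $p,q'\in\Int F$ and $q\notin F$. Note that $\phi^t(F)\subset F$.

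For small $\ve$, the knot meets $E'\times[-\ve,\ve]$ in two strands. The ascending strand is a graph $(x_0(z),z)$ with $x_0(z)\in F$. The descending strand misses $F\times[-\ve,\ve]$. On its tangent vector at $q$ we have $\mathrm{d}z<0<\alpha$, hence $\beta>0$, so its projection to $E'$ is transverse to $\ell$ at $q$. For small $\ve$, it therefore meets $(F\cup\ell)\times[-\ve,\ve]$ only at $(q,0)$.

\step{2}{Move the ascending strand to $(q,0)$.}

Choose a smooth homotopy of paths $x_s\colon[-\ve,\ve]\to F$, $s\in[0,1]$, with $x_s(z)=x_0(z)$ for $|z|\geq\ve/2$ and $x_1(z)=q'$ for $|z|\leq\ve/4$. Choose a cutoff function $\lambda(z)\geq0$ which equals $1$ for $|z|\leq\ve/2$ and vanishes near $\pm\ve$. Fix $t_0>0$ so large that $e^{-t_0}|\beta(x_s'(z))|<1$ for all $s$ and $z$. Consider the arcs
\[
z\mapsto\bigl(\phi^{t\lambda(z)}(x_s(z)),\,z\bigr).
\]
First increase $t$ from $0$ to $t_0$ with $s=0$, and then increase $s$ from $0$ to $1$. By \eqref{eq:slide}, the inequality $1+\beta(x_0')>0$, and the choice of $t_0$, all these arcs are transverse. They are graphs over $z$ and lie in $F\times[-\ve,\ve]$, so they define a transverse isotopy of $\T$.

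For $|z|\leq\ve/4$, the strand is now vertical over the point $\phi^{t_0+1}(q)$. Let $\mu$ be a bump function supported in $|z|<\ve/4$, with values in $[0,1]$ and equal to $1$ exactly at $z=0$. Deform this part of the strand through the arcs
\[
z\mapsto\bigl(\phi^{(t_0+1)(1-u\mu(z))}(q),\,z\bigr),\qquad u\in[0,1].
\]
They are transverse by \eqref{eq:slide} and lie in $(F\cup\ell)\times[-\ve,\ve]$. They miss $(q,0)$ for $u<1$, so the transverse isotopy continues until $u=1$, when a single double point forms at $(q,0)$.

At the double point, one branch is tangent to $\partial_z$ and the other has $\beta>0$. The moving branch arrives in the direction $Y$, and these three vectors are linearly independent. Performing the construction at all $g$ disks at once, we obtain a singular transverse knot $X$ for which (1) holds.

\step{3}{Identify the smoothing.}

Having chosen $\ve$ small, we may extend the coordinates to a product neighborhood $d\times[-\ve,\ve]$, every level of which meets the band in a cocore. For $0<r\leq\ve$, delete from $X$ its part in $d\times(-r,r)$, and join the loose ends by one arc in each of the disks $d\times\{\pm r\}$. Away from $z=0$, the two strands of $X$ are disjoint and transverse to the levels. By \eqref{eq:arcs}, the resulting link type depends neither on the arcs nor on $r$. For small $r$ it is the smoothing of $X$, and for $r=\ve$ it is $\T$ cut along the band. This proves (2).
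\end{proof}

\begin{proposition}\label{prop:qp}
Let $\T$ be a transverse knot with $\slk(\T)=-1$, and let $B_1,\dots,B_g$ be disjoint bands which cut $\T$ into a $(g+1)$-component unlink. If the bands have a crossing system with all defects zero, then $\T$ is quasipositive.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:singular}, the singular knot $X$ of Lemma \ref{lem:collide} is isotopic, through singular transverse knots, to the closure of a word $w_0\tau_{j_1}w_1\cdots\tau_{j_g}w_g$, where the $w_i$ are ordinary braids. Thus $\T$ is transversely isotopic to the closure of
\[
b=w_0\,\sigma_{j_1}^{n_1}\,w_1\cdots\sigma_{j_g}^{n_g}\,w_g
\]
for some signs $n_i=\pm1$, and $w=w_0w_1\cdots w_g$ closes to a $(g+1)$-component unlink. By Corollary \ref{cor:unlink},
\[
-1=\slk(\T)=\slk(\widehat w)+\sum_{i=1}^g n_i\leq-(g+1)+g=-1 .
\]
Equality forces $n_i=1$ for every $i$ and $\slk(\widehat w)=-(g+1)$, so $w$ is quasipositive by the same corollary. With $u_i=w_0\cdots w_{i-1}$, we have
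\[
b=(u_1\sigma_{j_1}u_1^{-1})\cdots(u_g\sigma_{j_g}u_g^{-1})\,w ,
\]
which is quasipositive.
\end{proof}

\section{Star-shaped ribbon disks}\label{sec:star}

Let $D\subset S^3$ be a ribbon disk with boundary $\T$ and ribbon singularities $\gamma_1,\dots,\gamma_g$. The preimage of $\gamma_i$ in the domain of $D$ consists of a properly embedded arc $\gamma_i^+$ and an interior arc $\gamma_i^-$. Following \cite{BZ26b}, $D$ is \emph{star-shaped} if the arcs $\gamma_i^+$ cut off $g$ disjoint outer disks from the domain, each containing exactly one of the arcs $\gamma_j^-$.

Thicken each $\gamma_i^+$ to a band $B_i$; we regard this choice as part of $D$. Removing the bands leaves a central disk $D_0$ and outer disks $D_1,\dots,D_g$, which we number so that $D_i$ contains $\gamma_i^-$. In $S^3$, these pieces have the following properties.
\begin{itemize}
\item The disks $D_0,\dots,D_g$ are embedded and disjoint. The $B_i$ are disjoint bands for $\T$, and they cut it into the unlink $\partial D_0\cup\dots\cup\partial D_g$.
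\item For $i\geq1$, the interior of $D_i$ meets $\T\cup B_1\cup\dots\cup B_g$ exactly in the cocore $\gamma_i$ of $B_i$, and does so transversally.
\item Every band is attached to $D_0$, and $D_0$ is disjoint from the singularities.
\end{itemize}

\begin{lemma}\label{lem:omit}
Suppose that $D_0,\dots,D_g$ have transverse boundary. Then for each $k\in\{0,\dots,g\}$, the bands $B_1,\dots,B_g$ have a crossing system whose defects are the numbers $\delta(D_i)$, $i\neq k$.
\end{lemma}

\begin{proof}
For $i\geq1$, round the corners of $D_i$ and shrink it slightly into its interior. This gives a crossing system $d_1,\dots,d_g$ with $\delta(d_i)=\delta(D_i)$, which settles the case $k=0$. For $k\geq1$, we replace $d_k$ by a tilted copy of $D_0$.

Near $D_0$ the ribbon disk is embedded, so we may extend it slightly beyond $\T$ as an embedded surface. In this surface, enlarge $D_0$ slightly to a disk $\Delta$ with smooth transverse boundary, such that $D_0\subset\Int\Delta$ and $\delta(\Delta)=\delta(D_0)$. Choose a product neighborhood $\Delta\times[-1,1]$ which meets $D$ only within $\Delta\times\{0\}$.

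Since $B_k$ is attached to $D_0$, it has a cocore $\gamma$ lying in $\Int\Delta$. Choose a smooth function $h\colon\Delta\to\R$ whose restriction to $\Delta\cap D$ is positive on one side of $\gamma$, negative on the other, and has nonzero differential along $\gamma$. For small $\ve>0$, the graph of $\ve h$ is a disk which meets $D$ exactly in $\gamma$, transversally to both $B_k$ and $\T$. In particular, it misses the other bands and the disks $d_i$. Its boundary is $C^1$-close to $\partial\Delta$, so it is transverse and has defect $\delta(D_0)$. Use this graph in place of $d_k$.
\end{proof}

\begin{proposition}\label{prop:min}
If a transverse knot $\T$ bounds a star-shaped ribbon disk, then it bounds one for which $D_0,\dots,D_g$ have transverse boundary and
\[
0\leq\delta(D_k)\leq\delta(\T)\qquad\text{for }k=0,\dots,g.
\]
In particular, $\slk(\T)\leq-1$.
\end{proposition}

\begin{proof}
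Let $g$ be the number of singularities of the given disk. Consider all pairs consisting of a star-shaped ribbon disk for $\T$ with $g$ singularities and a crossing system $d_1,\dots,d_g$ for its bands. Such pairs exist: shrink the outer disks slightly, and make their boundaries transverse by an isotopy supported away from $\T$ and the bands. By Theorem \ref{thm:bennequin}, we may choose a pair for which the integer $N=\sum_i\delta(d_i)$ is least.

Apply the ambient isotopy of Proposition \ref{prop:cut} to the entire ribbon disk. The result is a star-shaped ribbon disk for $\T$ in which $D_0,\dots,D_g$ have transverse boundary. These boundaries form an unlink, so
\[
\sum_{i=0}^g\slk(\partial D_i)=\slk(\T)+\sum_{i=1}^g\slk(\partial d_i),
\qquad\text{that is,}\qquad
\sum_{i=0}^g\delta(D_i)=\delta(\T)+N .
\]
For each $k$, Lemma \ref{lem:omit} now gives a crossing system of total defect $\delta(\T)+N-\delta(D_k)$. By minimality this is at least $N$, so $\delta(D_k)\leq\delta(\T)$. The lower bound is Theorem \ref{thm:bennequin}.
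\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Here $\delta(\T)=0$, so Proposition \ref{prop:min} gives a star-shaped ribbon disk with $\delta(D_k)=0$ for all $k$. Its bands cut $\T$ into a $(g+1)$-component unlink, and by Lemma \ref{lem:omit} they have a crossing system with all defects zero. Proposition \ref{prop:qp} shows that $\T$ is quasipositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The transverse pushoffs of the two orientations of $\Lambda$ bound star-shaped ribbon disks and have self-linking numbers $-1\pm\rot(\Lambda)$. Both numbers are at most $-1$ by Proposition \ref{prop:min}, so both equal $-1$. The pushoffs are therefore quasipositive by Theorem \ref{thm:A}. Since $\Lambda$ is ribbon, it is smoothly slice, and Theorem \ref{thm:MT} shows that it is Lagrangian slice.
\end{proof}

\end{document}
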